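\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cz}{\mu_{\mathrm{CZ}}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
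\newcommand{\T}{\mathcal T}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}

\title{A uniform proof of the contact McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Digiosia and Nelson which computes the cylindrical contact homology of $S^3/G$, for a finite subgroup $G\subset\SU(2)$, as a direct limit of action filtered groups. Labeling Reeb orbits by eigenvalues shows that each conjugacy class of $G$ contributes one generator in each nonnegative even degree, apart from the identity in degree zero. A winding number inequality then determines the cobordism maps. The proof treats all $G$ at once and uses no compactness theorem and no genericity assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

The simple singularities are the quotients $\C^2/G$ by finite nontrivial subgroups $G\subset\SU(2)$. They are classified by the Dynkin diagrams $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, and the McKay correspondence \cite{McK} matches the vertices of the diagram with the nontrivial irreducible representations of $G$. In particular, the cohomology of the minimal resolution has rank $|\Conj(G)|$, the number of conjugacy classes of $G$.

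Digiosia and Nelson \cite{DN} found this number in the cylindrical contact homology of the link $S^3/G$. Their proof goes through the cyclic, binary dihedral and binary polyhedral groups in turn. We prove the same theorem by fixing a conjugacy class instead of a type of group. The number $|\Conj(G)|$ then comes from a bijection, and most of the analysis of holomorphic curves becomes unnecessary.

\subsection{Definitions and conventions}\label{ss:def}

We follow the conventions of \cite{EGH,HN,DN}. Let $Y$ be a closed three-manifold with contact form $\alpha$, and fix a global symplectic trivialization $\tau$ of $\xi=\ker\alpha$. Reeb orbits are closed, possibly multiply covered, and taken up to reparametrization. An orbit $\gamma$ has an action $\A(\gamma)=\int_\gamma\alpha$ and a multiplicity $d(\gamma)$. If it is nondegenerate, it has a Conley--Zehnder index $\cz(\gamma)$ with respect to $\tau$, and its \emph{degree} is $|\gamma|=\cz(\gamma)-1$. It is \emph{bad} if $\cz(\gamma)$ is even while the underlying embedded orbit has odd index, and \emph{good} otherwise.

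An almost complex structure $J$ on $\R\times Y$ is \emph{$\alpha$-compatible} if it is $\R$-invariant, sends the unit vector of the $\R$ factor to the Reeb field, and restricts to a $d\alpha$-compatible complex structure on $\xi$. We write $\M^J(\gamma_+,\gamma_-)$ for the set of $J$-holomorphic maps $u:\R\times S^1\to\R\times Y$ asymptotic to $\gamma_\pm$ at $\pm\infty$, modulo translation and rotation of the domain. Such a cylinder satisfies
\begin{equation}\label{eq:cyl}
[\gamma_+]=[\gamma_-]\in[S^1,Y],\qquad \A(\gamma_+)\geq\A(\gamma_-),\qquad \ind(u)=|\gamma_+|-|\gamma_-|,
\end{equation}
where $\ind$ is the Fredholm index and the inequality is Stokes' theorem. Suppose that all orbits of action less than $L$ are nondegenerate. The good ones form a basis of the $\Q$-vector space $CC^L_*(Y,\alpha,J)$. Its differential is a weighted count of index one cylinders between good orbits, and its homology is $CH^L_*(Y,\alpha,J)$.

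The notation and \eqref{eq:cyl} carry over to the exact cobordisms considered below. Such a cobordism induces the map
\begin{equation}\label{eq:Phi}
\Phi(\gamma_+)=\sum_{\gamma_-\text{ good}}\ \sum_{\substack{u\in\M^J(\gamma_+,\gamma_-)\\ \ind(u)=0}}\epsilon(u)\,\frac{d(\gamma_+)}{d(u)}\,\gamma_-,
\end{equation}
provided that the cylinders in the sum are regular and finite in number. Here $d(u)$ is the covering multiplicity of $u$, and $\epsilon(u)=\pm1$ comes from coherent orientations \cite{BM}.

\subsection{Main result and relation to earlier work}

From now on $Y=S^3/G$. The form $\lambda=\sum_j(x_j\,dy_j-y_j\,dx_j)$ on $S^3\subset\C^2$ has Reeb flow $z\mapsto e^{it}z$ and descends to $Y$. The vector field $V(z)=(-\bar z_2,\bar z_1)$ is $\SU(2)$-invariant, and the frame $(V,iV)$ gives the trivialization $\tau$ of $\xi=\ker\lambda$.

We view points $p\in\CP$ as lines in $\C^2$, and write $C_p\subset Y$ for the image of the circle $p\cap S^3$. A $G$-invariant function on $\CP$ is also regarded as a function on $S^3$ and on $Y$, by means of the Hopf map $\fP:S^3\to\CP$.

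\begin{definition}\label{def:adapted}
A $G$-invariant Morse function $f:\CP\to(0,\infty)$ is \emph{adapted} if its local minima form one $G$-orbit, its local maxima form one $G$-orbit, and each saddle is fixed by an element of $G\setminus\{\pm\Id\}$.
\end{definition}

Fix an adapted $f$; these exist by Lemma \ref{lem:morse}. Given positive numbers $\eps_1>\eps_2>\cdots$, put $F_N=1+\eps_Nf$ and $\lambda_N=F_N\lambda$, and let $J_N$ be any $\lambda_N$-compatible almost complex structure. For $N<M$, the region
\[
\{\log F_M\leq r\leq\log F_N\}\subset(\R_r\times Y,\ e^r\lambda)
\]
is an exact cobordism from $(Y,\lambda_N)$ to $(Y,\lambda_M)$, with completion $\R\times Y$.

\begin{definition}\label{def:J}
A $d(e^r\lambda)$-compatible almost complex structure $J$ on this completion is \emph{admissible} if it agrees with $J_N$ on the positive end and with $J_M$ on the negative end, and $\R\times C_p$ is $J$-holomorphic for every $p\in\Crit(f)$.
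\end{definition}

This is the condition imposed in \cite[\S4]{DN}. The surfaces $\R\times C_p$ are symplectic, distinct ones are disjoint, and they are automatically holomorphic on the ends. To obtain an admissible $J$, choose it on their tangent and symplectic normal bundles and then extend. These are contractible choices, so the space of admissible $J$ is nonempty and connected.

\begin{theorem}[Digiosia--Nelson]\label{thm:main}
Let $G\subset\SU(2)$ be finite and nontrivial, and let $m=|\Conj(G)|$. Let $L_N\nearrow\infty$, and suppose that $\eps_N\leq\eps_0(L_N)$ for all $N$, where $\eps_0$ is as in Lemma \ref{lem:cz}. For any $J_N$ and any admissible structures on the cobordisms, the groups $CH_*^{L_N}(S^3/G,\lambda_N,J_N)$ and the maps \eqref{eq:Phi} between them are defined, and
\[
\varinjlim_N CH_*^{L_N}(S^3/G,\lambda_N,J_N)\cong\bigoplus_{i\geq0}\Q^{m-2}[2i]\oplus\bigoplus_{i\geq0}H_*(S^2;\Q)[2i].
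\]
\end{theorem}

Here $[2i]$ raises degrees by $2i$. The right side has dimension $m-1$ in degree $0$, dimension $m$ in each positive even degree, and vanishes in all other degrees. As in \cite{DN}, the theorem concerns this direct limit; comparison with arbitrary dynamically convex contact forms is a separate question.

\begin{remark}
The Morse functions of \cite{DN} become adapted after adding a constant $c$. This amounts to rescaling the contact forms so that each dominates the next, as is needed to form the cobordisms: indeed $1+\eps(f+c)=(1+c\eps)(1+\eps'f)$ with $\eps'=\eps/(1+c\eps)$. Thus Theorem \ref{thm:main} covers the directed system of \cite{DN}.
\end{remark}

The perturbation and direct limit scheme is due to Nelson \cite{Ne}, and its use for $S^3/G$ to \cite{DN,Di}. The $A_n$ links were treated earlier in \cite{AHNS,Ne}. We borrow the labeling of Reeb orbits by conjugacy classes and eigenvalues from McLean and Ritter \cite[\S1.4]{MR}, who use it in the Morse--Bott setting to compute the equivariant symplectic cohomology of crepant resolutions of isolated singularities $\C^n/G$.

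The uniqueness of the cylinders counted by $\Phi$ rests, here as in \cite[\S4.2]{DN}, on positivity of intersections and the fact that positive and negative ends wind differently around an orbit of odd index. This mechanism comes from \cite{HWZ2} and is also exploited in \cite{Mo,HN}. The argument in \cite{DN} shows that the winding bounds are attained and then computes a Siefring intersection number. We need only the bounds themselves, together with the finiteness of $H_1(Y;\Z)$.

\subsection{Structure of the proof}

Section \ref{s:setup} labels the Reeb orbits below an action threshold and computes their indices by a single formula. Section \ref{s:filtered} shows that a good orbit has even degree and is determined by its degree and free homotopy class. This replaces the case analyses of \cite[\S3, \S4.3]{DN}. It makes the differential vanish and forces the cobordism maps to be diagonal. Section \ref{s:limit} shows that each diagonal moduli space is one regular point. Since the moduli spaces are found explicitly, the study of holomorphic buildings in \cite[\S4.1]{DN} is not needed. The three standard facts about holomorphic curves that we use are stated in Section \ref{ss:facts}.

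\section{Geometric setup and dynamics}\label{s:setup}

\subsection{Invariant Morse functions}

We construct $f$ from the quotient map of $\CP$, which goes back to Klein \cite{Kl}.

\begin{lemma}\label{lem:morse}
Every finite $G\subset\SU(2)$ admits an adapted Morse function.
\end{lemma}

\begin{proof}
Let $H$ be the image of $G$ in $\operatorname{Aut}(\CP)$. The Riemann surface $\CP/H$ is a sphere, and by Riemann--Hurwitz the orders $n_i\geq2$ of the branch points of $\CP\to\CP/H$ satisfy
\[
\sum_i(1-1/n_i)=2-2/|H|<2.
\]
So there are at most three branch points, and if there are three then one has order $2$. Choose a coordinate $w$ on $\CP/H$ so that all branch points lie in $\{0,1,\infty\}$ and the order at $1$ is at most $2$. Let $a,b\geq1$ be the orders at $0$ and $\infty$. Choose $\rho:[0,\infty]\to[1,2]$, smooth with $\rho'>0$ on $(0,\infty)$, such that $\rho(x)=1+x^{2/a}$ near $0$ and $\rho(x)=2-x^{-2/b}$ near $\infty$. Set $f=\rho(|w|)$.

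In a suitable local coordinate $\zeta$ on $\CP$, we have $f=1+|\zeta|^2$ near a point over $0$, and $f=2-|\zeta|^2$ near a point over $\infty$. If $1$ is a branch point, then near a point over it $w=1+\zeta^2$, so $f=\rho(1)+\rho'(1)\operatorname{Re}\zeta^2+O(|\zeta|^4)$. This is a nondegenerate saddle with nontrivial stabilizer in $H$. At all other points $w$ is a local coordinate and $df\neq0$. Finally, each fiber of $w$ is a single $G$-orbit.
\end{proof}

\subsection{Reeb orbits and their indices}

Let $F=1+\eps f$. Write $d\lambda=\fP^*\omega$, and define a vector field $Z$ on $\CP$ by $\iota_Z\omega=F^{-2}dF$. The Reeb field of $F\lambda$ on $S^3$ is
\begin{equation}\label{eq:reeb}
R=F^{-1}R_\lambda+\widetilde Z,
\end{equation}
where $\widetilde Z\in\xi$ is the lift of $Z$. Indeed $F\lambda(R)=1$ and $dF(R)=0$, so $\iota_Rd(F\lambda)=-F^{-1}dF+F\,\fP^*\iota_Z\omega=0$. Hence the Reeb flow covers the flow of $Z$, and over $p\in\Crit(f)$ it is $z\mapsto e^{it/F(p)}z$.

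Consider the set
\[
\T=\{(g,p,\theta)\in G\times\Crit(f)\times(0,\infty)\ :\ g\text{ acts on the line }p\text{ by }e^{i\theta}\},
\]
on which $G$ acts by $h\cdot(g,p,\theta)=(hgh^{-1},hp,\theta)$. Given a triple in $\T$ and a unit vector $z\in p$, the path
\begin{equation}\label{eq:path}
\phi\mapsto e^{i\phi}z,\qquad 0\leq\phi\leq\theta,
\end{equation}
ends at $gz$. It therefore projects to a Reeb orbit of $F\lambda$ in $Y$ which covers $C_p$ and has action $F(p)\theta$. Under the identification $[S^1,Y]=\Conj(G)$, its free homotopy class is $[g]$.

Conversely, a Reeb orbit over a critical point lifts to a path \eqref{eq:path}, whose endpoints differ by a unique $g\in G$. Changing the lift changes the triple by the action of $G$. So \emph{the Reeb orbits over $\Crit(f)$ are in bijection with $\T/G$}. We use these labels to identify orbits for different values of $\eps$. Note that $\theta\in\pi\Z$ if and only if $g=\pm\Id$.

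\begin{lemma}\label{lem:cz}
For each $L>0$ there is $\eps_0(L)>0$ such that, if $0<\eps\leq\eps_0(L)$, every Reeb orbit $\gamma$ of $(Y,F\lambda)$ of action less than $L$ is nondegenerate and lies over $\Crit(f)$. If its label is $(g,p,\theta)$, then
\begin{equation}\label{eq:cz}
\cz(\gamma)=\begin{cases}2\lfloor\theta/\pi\rfloor+1&\text{if }g\neq\pm\Id,\\ 2\theta/\pi+\ind_f(p)-1&\text{if }g=\pm\Id,\end{cases}
\end{equation}
where $\ind_f$ denotes the Morse index.
\end{lemma}

\begin{proof}
The $|G|$-th iterate of $\gamma$ lifts to a closed orbit in $S^3$. This projects to a trajectory $x$ of $Z$ in $\CP\cong S^2\subset\R^3$ which is $T$-periodic for some $T<|G|L$. We apply Yorke's argument \cite{Yo}. As a map $S^2\to\R^3$, the field $Z$ has derivative bounded by $K\eps$, with $K$ independent of $\eps\leq 1$. Thus $|\ddot x|\leq K\eps|\dot x|$. Since $\dot x$ has mean zero, Wirtinger's inequality gives
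\[
\|\dot x\|_{L^2}\leq\frac{T}{2\pi}\|\ddot x\|_{L^2}\leq\frac{|G|LK\eps}{2\pi}\|\dot x\|_{L^2}.
\]
For small $\eps$ this forces $x$ to be constant, and hence a critical point of $f$.

Along the path \eqref{eq:path}, the frame $(e^{i\phi}V(z),\,ie^{i\phi}V(z))$ of $\xi$ projects to a fixed basis of $T_p\CP$, on which $\omega$ takes the value $2$. In this frame the linearized Reeb flow is therefore the linearized flow of $Z$ at $p$. If $S$ is the Hessian of $f$ in this basis and $J_0$ is rotation by $\pi/2$, then $Z$ has linearization $-\frac{\eps}{2F(p)^2}J_0S$. Moreover $e^{i\phi}V(z)=e^{2i\phi}V(e^{i\phi}z)$, and the elapsed time is $F(p)\phi$. So in the trivialization $\tau$ the linearized flow is
\[
\phi\mapsto\exp(2\phi J_0)\exp\Big(-\frac{\eps\phi}{2F(p)}J_0S\Big),\qquad0\leq\phi\leq\theta.
\]
Only finitely many triples in $\T$ have $\theta<L$, so we may take $\eps$ small for each separately.

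If $\theta\notin\pi\Z$, the first factor is a nondegenerate path of index $2\lfloor\theta/\pi\rfloor+1$. For small $\eps$ the second factor changes neither nondegeneracy nor the index. If $\theta=j\pi$, the first factor is a loop of Maslov index $j$. For small $\eps>0$ the second is a nondegenerate path of index $\frac12\operatorname{sign}(-S)=\ind_f(p)-1$, so the product has index $2j+\ind_f(p)-1$. These are the homotopy, signature and loop properties of the Conley--Zehnder index \cite[\S2.4]{Sa}.
\end{proof}

\section{Filtered cylindrical contact homology}\label{s:filtered}

Let $\Gamma\subset\T/G$ be obtained by discarding the labels in which $g=\pm\Id$ and $p$ is a saddle. For $\gamma\in\Gamma$, define $|\gamma|$ to be the right side of \eqref{eq:cz} minus one. This is an even integer, independent of $\eps$.

\begin{lemma}\label{lem:good}
Let $\eps\leq\eps_0(L)$. An orbit of action less than $L$ is good if and only if its label lies in $\Gamma$.
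\end{lemma}

\begin{proof}
Orbits labeled by $\Gamma$ have odd Conley--Zehnder index, so they are good. Now let $p$ be a saddle. An element of $G$ acting on the line $p$ by $e^{i\beta}$ rotates $T_p\CP$ by the angle $-2\beta$ and preserves the Hessian of $f$. A rotation preserving an indefinite form is $\pm1$, so $e^{i\beta}\in\{\pm1,\pm i\}$. Since $f$ is adapted, the values $\pm i$ occur. The embedded orbit over $p$ thus has $\theta=\pi/2$ and index $1$. The orbit over $p$ with $\theta=j\pi$ covers it and has index $2j$, so it is bad.
\end{proof}

\begin{proposition}\label{prop:bij}
The map $\gamma=(g,p,\theta)\mapsto([g],|\gamma|/2)$ is a bijection
\[
\Gamma\longrightarrow\big(\Conj(G)\times\Z_{\geq0}\big)\setminus\{([\Id],0)\}.
\]
\end{proposition}

\begin{proof}
Suppose first that $g\neq\pm\Id$, with eigenvalues $e^{\pm i\beta}$, where $0<\beta<\pi$. Each eigenline of $g$ is a critical point of $f$, because $g$ rotates the tangent plane there nontrivially and preserves $df$. By \eqref{eq:cz}, a triple $(g,p,\theta)$ has degree $2k$ exactly when $k\pi<\theta<(k+1)\pi$. For each $k\geq0$ this interval contains exactly one $\theta\equiv\pm\beta\pmod{2\pi}$, and then $p$ must be the $e^{i\theta}$-eigenline. So $g$ belongs to exactly one triple of degree $2k$. As $g$ ranges over its conjugacy class, these triples form a single $G$-orbit.

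If $g=\pm\Id$, then $\theta=j\pi$ with $j\geq1$ and $g=(-1)^j\Id$. Up to the action of $G$ there are two choices of $p$: a minimum, which gives $|\gamma|/2=j-1$, and a maximum, which gives $|\gamma|/2=j$. For $g=-\Id$, if this lies in $G$, the integer $j$ is odd, and we obtain each of $0,1,2,\dots$ once. For $g=\Id$ it is even, and we obtain each of $1,2,3,\dots$ once.
\end{proof}

Put $\Gamma_N=\{(g,p,\theta)\in\Gamma:F_N(p)\theta<L_N\}$. Since $F_N$ decreases and $L_N\nearrow\infty$, these sets increase with $N$ and exhaust $\Gamma$.

\begin{corollary}\label{cor:filtered}
For every $J_N$ the filtered differential vanishes, and
\[
CH^{L_N}_*(Y,\lambda_N,J_N)=CC^{L_N}_*(Y,\lambda_N,J_N)=\Q\langle\Gamma_N\rangle.
\]
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:cz} and \ref{lem:good}, the generators are labeled by $\Gamma_N$ and have even degree. By \eqref{eq:cyl} there are no index one cylinders between them.
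\end{proof}

\begin{remark}
A contractible orbit has $\theta\geq2\pi$, so $\cz\geq3$. Hence $\lambda_N$ is dynamically convex below action $L_N$. The thresholds in \cite{DN} are slightly less than $2\pi N$, and for small $\eps_N$ they select the labels with $\theta<2\pi N$. The proof of Proposition \ref{prop:bij} then gives the filtered ranks found there: $m-1$ in degrees $0$ and $4N-2$, and $m$ in the even degrees between.
\end{remark}

\section{Direct limits of the filtered homology groups}\label{s:limit}

\subsection{Three facts about holomorphic curves}\label{ss:facts}

None of the following results requires $J$ to be generic or $u$ to be somewhere injective.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Positivity of intersections} \cite[Appendix B]{We20}. Let $\Sigma$ be a properly embedded $J$-holomorphic surface in an almost complex four-manifold, and let $u$ be a $J$-holomorphic curve with connected domain whose image is not contained in $\Sigma$. Then $u^{-1}(\Sigma)$ is discrete, and each of its points has positive local intersection index.

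\item\label{F2} \emph{Winding bounds} \cite{HWZ1}, \cite[\S3]{HWZ2}; see also \cite[Lecture 3]{We20}. Let $\gamma$ be a nondegenerate Reeb orbit of a contact form $\alpha$ on $Y$, covering an embedded circle $C$. Let $U\cong C\times D^2$ be a tubular neighborhood whose projection $\eta:U\to D^2\subset\C$ induces the trivialization $\tau$ on $\xi|_C$. Let $J$ be $\alpha$-compatible, and let $u$ be a $J$-holomorphic half-cylinder asymptotic to $\gamma$ and not contained in $\R\times C$. Then for large $|s|$ the projection of $u(s,\cdot)$ to $Y$ lies in $U\setminus C$. The winding number of $\eta$ along this loop is at most $\lfloor\cz(\gamma)/2\rfloor$ if the end is positive, and at least $\lceil\cz(\gamma)/2\rceil$ if it is negative.

\item\label{F3} \emph{Automatic transversality} \cite[Theorem 1]{We10}. Let $u$ be an immersed punctured $J$-holomorphic sphere in a completed four-dimensional cobordism. Suppose that its asymptotic orbits are nondegenerate and have odd Conley--Zehnder index. If $\ind(u)>-2$, then $u$ is regular.
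\end{enumerate}

\subsection{The cobordism maps}

Fix $N<M$ and an admissible $J$. For $\gamma=(g,p,\theta)\in\Gamma_N\subset\Gamma_M$, write $\gamma_N$ and $\gamma_M$ for the orbits of $\lambda_N$ and $\lambda_M$ with this label. They cover $C=C_p$ with the same multiplicity $d$, and they have the same odd index $\mu$.

\begin{proposition}\label{prop:unique}
The moduli space $\M^J(\gamma_N,\gamma_M)$ consists of a single cylinder $u_\gamma$, the unbranched $d$-fold cover of $\R\times C$. It has index zero and is regular.
\end{proposition}

\begin{proof}
The Riemann surface $\R\times C$ is an annulus with two half-infinite cylindrical ends, so it is biholomorphic to $\C^*$. An element of the moduli space with image in $\R\times C$ is thus a proper holomorphic map $\C^*\to\C^*$ of degree $d$ which preserves the ends. These are the maps $\zeta\mapsto a\zeta^d$, and they represent a single element $u_\gamma$. It is immersed and has index zero, so it is regular by \ref{F3}.

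Suppose that $u\in\M^J(\gamma_N,\gamma_M)$ is not contained in $\R\times C$. By \ref{F1}, neither of its ends is contained in $\R\times C$. Apply \ref{F2} at both ends, with the same $U$ and $\eta$. For large $s_0$, all intersections of $u$ with $\R\times C$ occur in $(-s_0,s_0)\times S^1$, and $u(\pm s_0,\cdot)$ projects to a loop $\ell_\pm$ in $U\setminus C$. The winding numbers $w_\pm$ of $\eta\circ\ell_\pm$ satisfy
\begin{equation}\label{eq:wind}
w_+-w_-\leq\lfloor\mu/2\rfloor-\lceil\mu/2\rceil=-1.
\end{equation}

Let $I$ be the algebraic intersection number of $u$ with $\R\times C$. Equivalently, $I$ is the intersection number with $C$ of the projection $v:[-s_0,s_0]\times S^1\to Y$ of $u$, where $C$ is co-oriented by $\eta$. Both $\ell_+$ and $\ell_-$ wrap $d$ times around the solid torus $U$, so there is a homotopy $h:[s_0,s_0+1]\times S^1\to U$ from $\ell_+$ to $\ell_-$. Its intersection number with $C$ is the signed count of zeros of $\eta\circ h$, which is $w_--w_+$. Together $v$ and $h$ form a map of a closed torus into $Y$. This has intersection number zero with $C$, because $H_1(Y;\Z)$ is finite. Therefore
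\[
I=w_+-w_-.
\]
But $I\geq0$ by \ref{F1}, which contradicts \eqref{eq:wind}.
\end{proof}

\begin{corollary}\label{cor:maps}
Formula \eqref{eq:Phi} defines a chain map $\Phi_N^M:\Q\langle\Gamma_N\rangle\to\Q\langle\Gamma_M\rangle$, and $\Phi_N^M(\gamma_N)=\pm\gamma_M$ for every $\gamma\in\Gamma_N$.
\end{corollary}

\begin{proof}
Suppose there is an index zero cylinder from $\gamma_N$ to a good orbit $\gamma_-$ of $\lambda_M$. By \eqref{eq:cyl}, $\gamma_-$ has action less than $L_N\leq L_M$, so its label lies in $\Gamma_M$. It also has the same free homotopy class and degree as $\gamma_N$. Proposition \ref{prop:bij} gives $\gamma_-=\gamma_M$. By Proposition \ref{prop:unique}, the sum \eqref{eq:Phi} therefore has one term, which is regular and has coefficient $\epsilon(u_\gamma)\,d/d=\pm1$. The map is a chain map because both differentials vanish.
\end{proof}

\subsection{Proof of the main theorem}

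\begin{proof}[Proof of Theorem \ref{thm:main}]
The direct limit is that of the sequence of maps $\Phi_N^{N+1}$. By Corollaries \ref{cor:filtered} and \ref{cor:maps}, after changing the signs of basis vectors inductively in $N$, this is the sequence of inclusions
\[
\Q\langle\Gamma_1\rangle\subset\Q\langle\Gamma_2\rangle\subset\cdots.
\]
Its limit is $\Q\langle\Gamma\rangle$. By Proposition \ref{prop:bij}, this has dimension $m-1$ in degree $0$, dimension $m$ in each positive even degree, and vanishes in all other degrees.
\end{proof}

\begin{remark}
The maps between nonconsecutive stages agree with the composites, that is, $\Phi_M^K\Phi_N^M=\Phi_N^K$. By Corollary \ref{cor:maps} only the signs are in question. Join the two cobordisms along a long neck. The cylinder $u_\gamma$ in the resulting cobordism is the gluing of the two given ones, so by coherence of the orientations its sign is the product of theirs. Now shrink the neck and deform to the chosen admissible structure, keeping $\R\times C$ holomorphic. By \ref{F3}, $u_\gamma$ stays regular throughout, so its sign does not change.
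\end{remark}

\end{document}
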